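# Dispersion for the Schrödinger equation with BV coefficients: the sharp threshold and the optimal loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica conjectured that $iu_t+(a(x)u_x)_x=0$ satisfies the $|t|^{-1/2}$ dispersive estimate for every uniformly positive coefficient of bounded variation. Beli, Ignat and Zuazua proved this when $\operatorname{Var}(\log a)<2\pi$ and left larger variations open. We disprove the conjecture with a continuous monotone coefficient for which $\operatorname{Var}(\log a)=2\pi$. We then find the exact condition on the sizes of the jump and Cantor parts of $(\log a)'$ that guarantees dispersion. Finally, every BV coefficient gives decay $|t|^{-1/2}$ for large times and a bound $|t|^{-\gamma}$, with some $\gamma<1$, for small times. No single $\gamma<1$ works for all coefficients.

## 1. Introduction

Call $a:\mathbb R\to(0,\infty)$ *admissible* if $(\log a)'$ is a finite measure. Let $H_a=-\partial_xa\partial_x$ be the operator on $L^2(\mathbb R)$ defined by the form $\int a|u'|^2$ on $H^1$. The dispersive estimate is
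$$\|e^{-itH_a}\|_{L^1\to L^\infty}\le C_a|t|^{-1/2},\qquad t\ne0. \tag{D}$$

### Previous results

- Banica [1] proved (D) for step functions with finitely many jumps. She conjectured it for all admissible $a$, as recorded in the introduction of [3].
- Burq and Planchon [3] proved the smoothing and Strichartz estimates for all admissible $a$, by a method that does not give (D).
- Beli, Ignat and Zuazua [2] proved (D) when $\operatorname{Var}(\log a)<2\pi$. They showed that this threshold is sharp for the wave equation, and stated as unknown whether dispersion can fail for the Schrödinger equation.

To my knowledge, [2] is the best previous result on (D) for general BV coefficients. The same smallness hypothesis appears in the later work of Frey and Schippa [6].

### New results

Split $(\log a)'$ into its absolutely continuous, atomic and singular continuous parts. Call the total variations of the last two the *jump variation* and the *Cantor variation* of $a$.

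**Theorem 1.** Let $j,c\ge0$.

(a) If
$$c+\arctan(\sinh j)<\pi/2, \tag{1}$$
then (D) holds for every admissible $a$ with jump variation $4j$ and Cantor variation $4c$. The absolutely continuous part is unrestricted.

(b) If (1) fails, there is a nondecreasing admissible $a$ with jump variation $4j$, Cantor variation $4c$, no absolutely continuous part, and $a'$ compactly supported, such that
$$\limsup_{t\downarrow0}\,t^{1/2}\|e^{-itH_a}\|_{L^1\to L^\infty}=\infty .$$

The case $j=0$, $c=\pi/2$ disproves Banica's conjecture and answers the question of [2], including the endpoint. Part (a) contains the qualitative Schrödinger results of [1, 2], because $\arctan(\sinh j)\le j$. It also proves (D) for every coefficient without Cantor part, however large its variation.

**Theorem 2.**

(a) For every admissible $a$ there is $\gamma\in(\frac12,1)$, depending only on $\operatorname{Var}(\log a)$, such that
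$$\|e^{-itH_a}\|_{L^{r'}\to L^r}\le C_a\big(|t|^{-1/2}+|t|^{-\gamma}\big)^{1-2/r},\qquad 2\le r\le\infty,\ t\neq0 .$$
In particular, (D) always holds for $|t|\ge1$.

(b) For every $r\in(2,\infty]$ and $\gamma\in(0,1)$ there is a continuous nondecreasing admissible $a$, with $a'$ compactly supported, such that
$$\limsup_{t\downarrow0}\,t^{\gamma(1-2/r)}\|e^{-itH_a}\|_{L^{r'}\to L^r}=\infty .$$

Thus each free $L^{r'}\to L^r$ estimate with $r>2$ can fail by a power of $t$, although the Strichartz estimates of [3] hold without loss.

### Method

The starting point is the idea of Cacciapuoti, Fermi and Posilicano [4]. They describe quantum evolution through a Kirchhoff vertex as free evolution combined with a classical transport. This transport carries signed amplitudes, multiplied at the vertex by the scattering matrix, instead of probabilities.

A jump of $a$ is a weighted Kirchhoff vertex of degree two. For a chain of such vertices, the propagator is a sum of classical amplitudes multiplied by $e^{i(\text{path length})^2/4t}$. As $t\to0$, these factors realize every quadratic phase in the numbers of round trips. A suitable quadratic phase destroys the cancellation between the amplitudes.

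Several other ideas are borrowed. Product formulas for amplitudes in layered media are due to Gibson [7]; we rederive what we need. Wiener's lemma was used for dispersive estimates in [1, 8], and the obstruction here is of Wiener–Pitt type [10]. Section 3 uses Newman's splitting argument [9], and Section 7 uses the digit factorization behind the fast Fourier transform [5].

By complex conjugation it suffices to consider $t>0$.

## 2. Reduction to the transmission coefficient

### Multiplier norms

Let $\mathcal W$ be the Banach algebra of functions $F(k)=\int e^{ik\lambda}\,dm(\lambda)$, where $m$ is a finite complex measure, with norm $\|F\|_{\mathcal W}=|m|(\mathbb R)$.

For bounded continuous $F$, let $N_t^r(F)\in[0,\infty]$ be the $L^{r'}\to L^r$ norm of the Fourier multiplier $e^{-itk^2}F(k)$. We use three elementary facts.

**(N1)** $N_t^r$ is subadditive, invariant under translations of $F$, and lower semicontinuous under bounded pointwise convergence. Also $N_t^r(FG)\le N^r_t(F)\|G\|_{\mathcal W}$.

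**(N2)** For $F\in\mathcal W$ the convolution kernel is the continuous function
$$D\mapsto(4\pi it)^{-1/2}\int e^{i(D+\lambda)^2/4t}\,dm(\lambda).$$
Hence $N_t^\infty(F)\le t^{-1/2}\|F\|_{\mathcal W}$, and each $N^r_t$ is a continuous seminorm on $\mathcal W$.

**(N3)** If $F$ is supported in $[0,K]$, then $\big|\int e^{-itk^2}F\,dk\big|\lesssim K^{2/r}N_t^r(F)$.

For (N3), pair the multiplier on both sides with a rescaled Schwartz function whose Fourier transform equals $1$ on $[0,K]$.

### Transfer matrices

Put $y=\int_0^xa^{-1/2}$ and $\rho(y)=a(x)^{1/2}$. Then $dx=\rho\,dy$ and $H_a=-\rho^{-1}\partial_y\rho\,\partial_y$. Set
$$\mu=\tfrac12(\log\rho)',\qquad v=|\mu|(\mathbb R)=\tfrac14\operatorname{Var}(\log a).$$
The change of variable is bi-Lipschitz. So the atomic and singular continuous parts of $\mu$ have variations $j$ and $c$. Conversely, every finite real measure $\mu$ defines an admissible coefficient through $\rho(y)=e^{2\mu((-\infty,y])}$.

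For real $k$ we write solutions of $-(\rho u')'=k^2\rho u$ as
$$u=\rho^{-1/2}(\alpha e^{iky}+\beta e^{-iky}),\qquad \rho u'=ik\rho^{1/2}(\alpha e^{iky}-\beta e^{-iky}). \tag{2}$$
For $|\xi|=1$ put
$$\Sigma(\xi)=\begin{pmatrix}0&\xi\\ \bar\xi&0\end{pmatrix},\qquad E(h,\xi)=e^{h\Sigma(\xi)}=\begin{pmatrix}\cosh h&\xi\sinh h\\ \bar\xi\sinh h&\cosh h\end{pmatrix}.$$
For a step coefficient, $(\alpha,\beta)$ is constant between jumps. At an atom $h\delta_y$ of $\mu$, continuity of $u$ and $\rho u'$ multiplies this vector by $E(h,e^{-2iky})$.

For general $\mu$, let $Y:(0,v)\to\mathbb R$ be a nondecreasing function pushing Lebesgue measure to $|\mu|$. Put $\varsigma=(d\mu/d|\mu|)\circ Y$ and $s(y)=|\mu|((-\infty,y])$. Define $M(s,s_0)\in SU(1,1)$ by
$$\partial_sM=\varsigma(s)\,\Sigma(e^{-2ikY(s)})\,M,\qquad M(s_0,s_0)=I. \tag{3}$$

Then $M(s(y'),s(y))$ transports $(\alpha,\beta)$ from $y$ to $y'$, for $y,y'$ outside a countable set. Indeed, when $Y$ is replaced by a nondecreasing simple function, this is the statement for step coefficients. Approximate $Y$ pointwise by such functions. The corresponding $\rho^{\pm1}$ converge boundedly almost everywhere. Dominated convergence then applies to the Picard series of (3) and of the linear system for $(u,\rho u')$.

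The $m$-th Picard term of $M(s+h,s)$ has entries of $\mathcal W$-norm at most $h^m/m!$. It is diagonal for even $m$ and off-diagonal for odd $m$. Therefore $A=M_{22}(v,0)$ satisfies
$$\|A\|_{\mathcal W}\le\cosh v,\qquad |A(k)|\ge1\quad(k\in\mathbb R). \tag{4}$$
The function $1/A$ is the transmission coefficient.

**Lemma 3.** $\|e^{-itH_a}\|_{L^1\to L^\infty}\le C_aN_t^\infty(1/A)$.

*Proof.* Let $f_-$ be the solution (2) with $(\alpha,\beta)=(0,1)$ at $-\infty$. Let $f_+$ be the solution with $(\alpha,\beta)=(1,0)$ at $+\infty$. With $s=s(y)$,
$$\rho^{1/2}e^{iky}f_-=M_{22}(s,0)+e^{2iky}M_{12}(s,0),$$
$$\rho^{1/2}e^{-iky}f_+=M_{22}(v,s)-e^{-2iky}M_{21}(v,s).$$
Both right sides have $\mathcal W$-norm at most $e^v$. Since $Y$ is nondecreasing, their Picard series, and that of $A$, involve only $e^{ik\lambda}$ with $\lambda\ge0$.

Thus $f_\pm$ and $A$ extend holomorphically to $\operatorname{Im}k>0$, continuously up to the real axis. There $f_\pm$ is a nonzero solution decaying at $\pm\infty$. The Wronskian is $\rho(f_-f_+'-f_-'f_+)=2ikA$, and it does not vanish for $\operatorname{Im}k>0$ because $H_a\ge0$.

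For $y\le y'$, the kernel of $(H_a-k^2)^{-1}$ with respect to $dx$ is therefore $if_-(k,y)f_+(k,y')/(2kA(k))$. Zero is not an eigenvalue. By (4) and Stone's formula, for $\epsilon>0$ the symmetric kernel of $e^{-(\epsilon+it)H_a}$ is
$$\frac1{2\pi}\int_{\mathbb R}e^{-(\epsilon+it)k^2}\,\frac{f_-(k,y)f_+(k,y')}{A(k)}\,dk,\qquad y\le y'. \tag{5}$$
We have $\|e^{-\epsilon k^2}f_-f_+\|_{\mathcal W}\le e^{2v}/\inf\rho$. Apply (N1) and let $\epsilon\to0$. ∎

## 3. The positive results

### Proof of Theorem 1(a)

By Lemma 3 and (N2), it suffices to show that $A$ is invertible in $\mathcal W$. If it is not, Gelfand theory gives a character $\phi$ of $\mathcal W$ with $\phi(A)=0$.

The Fourier transforms of $L^1$ functions form an ideal whose characters are the evaluations at real points. If $\phi$ were nonzero on this ideal, it would be such an evaluation on all of $\mathcal W$, contradicting (4). So $\phi$ vanishes on the ideal.

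Put $\alpha(s)=\phi(M_{12}(s,0))$ and $\beta(s)=\phi(M_{22}(s,0))$. These functions are Lipschitz, with $\alpha(0)=0$, $\beta(0)=1$ and $\beta(v)=0$. With $Z(s)=\int_0^s\varsigma\,\Sigma(e^{-2ikY})$, we have
$$M(s+h,0)-M(s,0)=(Z(s+h)-Z(s))M(s,0)+O(h^2)$$
in the norm of $\mathcal W$. Hence, almost everywhere,
$$\alpha'=\xi_1\beta,\qquad \beta'=\xi_2\alpha,\qquad \text{where } \xi_1=(\phi Z_{12})',\ \ \xi_2=(\phi Z_{21})'.$$

Partition $\mathbb R$ into Borel sets carrying the three parts of $\mu$. Let $S_{\rm ac},S_{\rm j},S_{\rm c}$ be their preimages under $Y$, so that $|S_{\rm j}|=j$ and $|S_{\rm c}|=c$. Split the integral defining $Z$ accordingly. The following then hold almost everywhere.

- On $S_{\rm ac}$, $\xi_1=\xi_2=0$, since $\phi$ annihilates this part of $Z$.
- On $S_{\rm j}$, $|\xi_1|=1$ and $\xi_2=\bar\xi_1$. Indeed, this part of $Z$ is a norm-convergent sum over atoms, and the numbers $\phi(e^{\pm2iky})$ are mutually inverse and of modulus at most $1$.
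- On $S_{\rm c}$, $|\xi_1|,|\xi_2|\le1$, since $\|\phi\|=1$.

The vector $(\alpha,\beta)$ never vanishes, as it solves a linear system. So $\theta=\arg(|\beta|+i|\alpha|)\in[0,\pi/2]$ is Lipschitz, with $\theta(0)=0$ and $\theta(v)=\pi/2$. Where $0<\theta<\pi/2$,
$$\theta'=\frac{|\alpha|'|\beta|-|\beta|'|\alpha|}{|\alpha|^2+|\beta|^2}.$$
On $S_{\rm j}$ we have $|\alpha||\alpha|'=|\beta||\beta|'=\operatorname{Re}(\bar\alpha\xi_1\beta)$. It follows that, almost everywhere,
$$|\theta'|\le 1_{S_{\rm c}}+|\cos2\theta|\,1_{S_{\rm j}}.$$

Choose $c'>c$ still satisfying (1), and put $w(\theta)=1/\max(|\cos2\theta|,\sin c')$. Then
$$\frac{c'}{\sin c'}+\int_0^{\pi/2-c'}\frac{du}{\cos u}=\int_0^{\pi/2}w\le\int_0^vw(\theta)|\theta'|\,ds\le\frac{c'}{\sin c'}+j .$$
The first integral equals $\operatorname{arsinh}\tan(\pi/2-c')$. So $c'+\arctan(\sinh j)\ge\pi/2$, a contradiction. ∎

### Proof of Theorem 2(a)

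Put $R=\max(t^{-1/2},t^{-1})$. We first show that
$$N_t^\infty(F)\lesssim R\,\|F\|_{C^2}. \tag{6}$$
After inserting $e^{-\epsilon k^2}$ and completing the square, it suffices to bound $\int e^{-itk^2}F$ for $F$ decaying rapidly with two derivatives. A smooth cutoff to $|k|\le2R$ contributes $O(R\|F\|_{C^2})$. On the remainder, supported in $|k|\ge R$, two integrations by parts give $O(t^{-2}(R^{-1}+R^{-3})\|F\|_{C^2})$. This proves (6).

Now take $F=1-|A|^2/\cosh^2v$. By (4),
$$\|F\|_{\mathcal W}\le2,\qquad 0\le F\le\tanh^2v,\qquad \frac1A=\frac{\bar A}{\cosh^2v}\sum_{n\ge0}F^n.$$

Let $\lambda=(1+\tanh^2v)/2$, and fix $\eta>0$ with $\tanh^2v+2\eta<\lambda$. Write $F=F_0+F_1$, where $F_0$ comes from a compactly supported measure and $\|F_1\|_{\mathcal W}\le\eta$. The derivatives of $F_0$ are bounded, so
$$\|F_0^m\|_{C^2}\le C_a(m+1)^2(\tanh^2v+\eta)^m.$$
The binomial theorem, (N1) and (6) give $N_t^\infty(F^n)\le C_a\lambda^nR$. By (N2), also $N_t^\infty(F^n)\le2^nt^{-1/2}$.

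Choose $\vartheta\in(0,1)$, depending only on $v$, with $2^{1-\vartheta}\lambda^\vartheta<1$. Taking the weighted geometric mean of the two bounds and summing gives
$$N_t^\infty(1/A)\le C_at^{-(1-\vartheta)/2}R^\vartheta.$$
Lemma 3 yields the case $r=\infty$ with $\gamma=(1+\vartheta)/2$. Interpolation with $L^2$ conservation gives the rest. ∎

## 4. Classical amplitudes and quadratic phases

For $g=\begin{pmatrix}\bar A&b\\ \bar b&A\end{pmatrix}\in SU(1,1)$, write $A(g)=A$. On functions holomorphic near the closed unit disc, define
$$(U_gF)(w)=\frac1{\bar bw+A}\,F\Big(\frac{\bar Aw+b}{\bar bw+A}\Big).$$
Direct computation gives $U_{g_1}U_{g_2}=U_{g_2g_1}$.

Let $U_{p,q}(g)$ be the coefficient of $w^p$ in $U_g(w^q)$. For $|\xi|=1$, let $g^\xi$ be $g$ with $b$ replaced by $\xi b$. The map $g\mapsto g^\xi$ is a group automorphism, and
$$U_{p,q}(g^\xi)=\xi^{q-p}U_{p,q}(g). \tag{7}$$

**Lemma 4.** With $p_0=p_n=0$,
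$$\frac1{A(g_n\cdots g_1)}=\sum_{p_1,\dots,p_{n-1}\ge0}\ \prod_{l=1}^nU_{p_{l-1},p_l}(g_l),$$
and the series converges absolutely.

*Proof.* Put $(R_zF)(w)=F(zw)$ and consider
$$(U_{g_1}R_{z_1}U_{g_2}\cdots R_{z_{n-1}}U_{g_n}1)(0).$$
Each Möbius map preserves the closed disc, and $|A|>|b|$. So this function of $z$ is holomorphic near the closed polydisc. Its Taylor coefficients are the displayed products, and its value at $(1,\dots,1)$ is the left side. ∎

Consider $\mu=\sum_{l=1}^nh_l\delta_{y_l}$ with $h_l\ge0$ and $y_1\le\dots\le y_n$. Put $L_l=2(y_{l+1}-y_l)$ and $E_h=E(h,1)$.

Attach to each atom a phase $\omega_l$ of modulus one, and let $A^\omega(k)$ be the $(2,2)$ entry of
$$E(h_n,\omega_ne^{-2iky_n})\cdots E(h_1,\omega_1e^{-2iky_1}).$$
The true function $A$ corresponds to $\omega_l\equiv1$. By Lemma 4 and (7),
$$\frac1{A^\omega(k)}=\sum_p\tau_p\,z^p\,e^{ik\,p\cdot L},\qquad \tau_p=\prod_{l=1}^nU_{p_{l-1},p_l}(E_{h_l}),\qquad z_l=\frac{\omega_l}{\omega_{l+1}}. \tag{8}$$
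Here $\tau_p$ is the total amplitude of the transmitted paths making $p_l$ extra round trips in layer $l$. It is summable in $p$ and independent of the positions.

Call the positions *generic* if the products $L_lL_m$, $l\le m$, are linearly independent over $\mathbb Q$. The $L_l$ are then also independent. Generic positions are dense, even with $y_1<y_n$ fixed, because a nonzero quadratic form vanishes only on a null subset of the simplex.

**Lemma 5.** Let $a$ be the coefficient defined by this $\mu$.

(a) $\|e^{-itH_a}\|_{L^{r'}\to L^r}\ge e^{-v}N_t^r(1/A)$.

(b) For generic positions, $N_t^r(1/A)\ge N_t^r(1/A^\omega)$ for all $\omega$.

(c) For generic positions and every real polynomial $Q$ of degree at most two,
$$\limsup_{t\downarrow0}\,(4\pi t)^{1/2}N_t^\infty(1/A)\ge\Big|\sum_p\tau_pe^{iQ(p)}\Big|.$$

*Proof.* (a) By (5) and (8), for $y<y_1$ and $y'>y_n$ the kernel of $e^{-itH_a}$ is $e^{-v}\kappa(y'-y)$, where
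$$\kappa(D)=(4\pi it)^{-1/2}\sum_p\tau_p\,e^{i(D+p\cdot L)^2/4t}.$$
This $\kappa$ is the kernel of the multiplier $e^{-itk^2}/A$.

By simultaneous approximation, there are $D_m\to+\infty$ with $e^{iD_mL_l/2t}\to1$ for every $l$. Then, uniformly in $D$,
$$e^{-i(D_m^2+2D_mD)/4t}\,\kappa(D+D_m)\to\kappa(D).$$

Let $f,g\in C_c^\infty$. After a common translation, both are supported to the left of $y_1$. Test the propagator on $e^{iD_my/2t}f(y)$ and on the translate by $D_m$ of $e^{iD_my/2t}g(y)$. We have $dx=dy$ to the left of the atoms and $dx=e^{2v}dy$ to their right. In the limit,
$$e^{-v}e^{2v/r}\,|\langle\kappa*f,g\rangle|\le\|e^{-itH_a}\|_{L^{r'}\to L^r}\|f\|_{r'}\|g\|_{r'}.$$

(b) By Kronecker's theorem and (8), $1/A^\omega$ is a uniform limit of translates of $1/A$. Apply (N1).

(c) By (b) and (N2) at $D=0$,
$$(4\pi t)^{1/2}N_t^\infty(1/A)\ge\Big|\sum_p\tau_pz^pe^{i(p\cdot L)^2/4t}\Big|$$
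for every $z$ in the torus. Choose $z$ to produce the linear part of $Q$. By Kronecker's theorem, along some sequence $t\downarrow0$ the coefficients of $(p\cdot L)^2/4t$ converge modulo $2\pi$ to those of the quadratic part of $Q$. Dominated convergence finishes the proof. ∎

## 5. Passing to a single coefficient

Fix $j\ge0$ and $c>0$. Let $\mathcal M_c$ be the set of positive measures of mass $c$ on $[0,1]$. It is compact and metrizable under weak convergence. For $\sigma\in\mathcal M_c$, let $a_\sigma$ and $H_\sigma$ correspond to
$$\mu=\tfrac j2\delta_0+\sigma+\tfrac j2\delta_1 .$$

**Lemma 6.** Fix $r\in(2,\infty]$ and $s>0$. Suppose every element of $\mathcal M_c$ is a limit of measures $\sigma_n\in\mathcal M_c$ for which there are $t_n\to0^+$ with
$$t_n^s\|e^{-it_nH_{\sigma_n}}\|_{L^{r'}\to L^r}\to\infty.$$
Then some singular continuous $\sigma\in\mathcal M_c$ satisfies $\limsup_{t\downarrow0}t^s\|e^{-itH_\sigma}\|_{L^{r'}\to L^r}=\infty$.

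*Proof.* If $\sigma_n\to\sigma$, the monotone functions $\rho_n$ converge at the continuity points of $\rho$. The changes of variable converge locally uniformly. Hence $a_{\sigma_n}\to a_\sigma$ almost everywhere, with uniform positive upper and lower bounds.

For $u_n=(H_{\sigma_n}+1)^{-1}f$ and $u=(H_\sigma+1)^{-1}f$, the weak formulation gives
$$\|u_n-u\|_{H^1}\lesssim\|(a_{\sigma_n}-a_\sigma)u'\|_2\to0.$$
So the unitary groups converge strongly, and $\|e^{-itH_\sigma}\|_{L^{r'}\to L^r}$ is lower semicontinuous in $\sigma$.

For each integer $N\ge1$, consider the three sets of $\sigma$ defined by the following conditions:

1. $t^s\|e^{-itH_\sigma}\|_{L^{r'}\to L^r}>N$ for some $t\in(0,1/N)$;
2. $\sigma$ has no atom of mass at least $1/N$;
3. $\sigma(O)>c-1/N$ for some open set $O$ of Lebesgue measure less than $1/N$.

All three sets are open. The first is dense by hypothesis. The second contains all absolutely continuous measures and the third all finitely supported ones, so they are dense too. By Baire's theorem some $\sigma$ lies in all of them, for every $N$. This $\sigma$ has the required properties. ∎

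## 6. Proof of Theorem 1(b)

Suppose (1) fails, so that $c>0$. Every element of $\mathcal M_c$ is a limit of measures $\sigma_n=\frac cn\sum_{l=1}^n\delta_{y_l}$ for which the positions $0<y_1<\dots<y_n<1$, including the two endpoints, are generic.

Index the $n+1$ layers by $0,\dots,n$, and put $T=\tanh(j/2)$. Since $U_{0,p}(E_h)=\tanh^ph/\cosh h$ and $U_{p,0}(E_h)=(-\tanh h)^p/\cosh h$, the amplitudes are
$$\tau_p=\frac{T^{p_0}(-T)^{p_n}}{\cosh^2(j/2)}\prod_{l=1}^nU_{p_{l-1},p_l}(E_{c/n}),\qquad p_0,\dots,p_n\ge0.$$
Define
$$Q(p)=p_0+p_n+\sum_{l=1}^n(p_l-p_{l-1})^2,\qquad G_n(\zeta)=\cosh^2(j/2)\sum_p\tau_p\,\zeta^{Q(p)} .$$
Each $G_n$ is holomorphic in the unit disc and continuous on its closure. Apply Lemma 5(a), Lemma 5(c) with real multiples of $Q$, and Lemma 6. It then suffices to prove
$$\max_{|\zeta|=1}|G_n(\zeta)|\to\infty. \tag{9}$$

**Claim.** Each Taylor coefficient of $G_n$ at $0$ converges to the corresponding coefficient of $1/\mathcal A$, where
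$$\mathcal A(\zeta)=(1+T^2\zeta^2)\cosh(c\zeta)+2T\zeta\sinh(c\zeta).$$

*Proof of the claim.* The group $h\mapsto U_{E_h}$ has generator $X$ given by
$$Xw^q=qw^{q-1}-(q+1)w^{q+1}.$$
Thus $U_{p,q}(E_h)$ has Taylor series $\sum_mh^m(X^m)_{pq}/m!$, and $X_{pq}=0$ unless $|p-q|=1$.

Fix an integer $R$, and let $X_R=(X_{pq})_{0\le p,q\le R}$. Uniformly for $|\zeta|\le1$,
$$K_n(\zeta):=\big(\zeta^{(p-q)^2}U_{p,q}(E_{c/n})\big)_{0\le p,q\le R}=I+\frac{c\zeta}nX_R+O_R(n^{-2}).$$
Hence $K_n(\zeta)^n\to e^{c\zeta X_R}$ uniformly.

If $Q(p)\le R$, then every $p_l\le R$. Therefore
$$G_n(\zeta)\equiv\sum_{p,q\le R}(T\zeta)^p\,(K_n(\zeta)^n)_{pq}\,(-T\zeta)^q\pmod{\zeta^{R+1}}.$$
Also $(X_R^m)_{pq}=(X^m)_{pq}$ whenever $p+m\le R$. So the coefficients of $G_n$ up to order $R$ converge to those of
$$\sum_{p,q\ge0}w^p\,U_{p,q}(E_h)\,\eta^q=\frac1{w\sinh h+\cosh h-\eta\,(w\cosh h+\sinh h)}$$
after substituting $w=T\zeta$, $\eta=-T\zeta$ and $h=c\zeta$ in this identity of power series. The result is $1/\mathcal A$. ∎

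Suppose (9) fails. By the maximum principle and Montel's theorem, a subsequence of $G_n$ converges to a bounded holomorphic function $G$ on the disc. By the claim, $G\mathcal A=1$. Hence $\mathcal A$ has no zero in the *closed* unit disc.

However,
$$\mathcal A(is)=(1+T^2s^2)\cos\big(cs+2\arctan(Ts)\big).$$
Since $2\arctan T=\arctan(\sinh j)$ and (1) fails, this vanishes for some $s\in(0,1]$. The contradiction proves (9) and Theorem 1(b). ∎

## 7. Proof of Theorem 2(b)

We construct step coefficients of fixed total variation for which one path amplitude almost cancels the oscillation of $e^{-itk^2}$ on a large set of frequencies.

**Lemma 7.** Let $g\in SU(1,1)$ and $p\ge1$, with $p|b|\le1$. There is a real number $S\in[p/2,p]$ such that
$$U_{p-1,p}(g)=b\,\bar A^{p-1}A^{-p-1}S,\qquad U_{p,p-1}(g)=-\bar b\,\bar A^{p-1}A^{-p-1}S .$$

*Proof.* The binomial theorem gives both identities with
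$$S=\sum_{m=0}^{p-1}\frac{(p-m)(p-m+1)\cdots(p+m)}{m!\,(m+1)!}\Big(-\frac{|b|^2}{|A|^2}\Big)^m .$$
This alternating sum starts with $p$, and each term is at most half the preceding one in modulus. ∎

Put $\delta=1-2/r>0$. Fix a multiple $B$ of $8$ such that
$$B^{(1-\gamma)\delta}>1000. \tag{10}$$
Fix a smooth $1$-periodic function $\varphi$, supported in $(0,1/B)$ modulo $1$ and equal to $1$ on $[\frac1{4B},\frac3{4B}]$. We will apply Lemma 6 with
$$j=0,\qquad c=B\sum_{n\in\mathbb Z}|\hat\varphi(n)|\ge1 .$$

Below, $d$ is a large integer and implied constants do not depend on $d$. Write $\mathbf e(x)=e^{2\pi ix}$, let $\{x\}$ denote the fractional part, and put
$$\Lambda=d^3,\qquad u=k/\Lambda,\qquad K=\Lambda B^d,\qquad t=\frac{2\pi}{\Lambda^2B^{d+1}}.$$
Then $e^{-itk^2}=\mathbf e(-u^2/B^{d+1})$.

**Step 1: factorizing the quadratic phase.** Let $\varphi_d$ be the Fourier partial sum of $\varphi$ of degree $d$, so that $\|\varphi-\varphi_d\|_\infty=O(d^{-2})$. Define
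$$\Phi_l(u)=\sum_{m=0}^{B-1}\varphi_d\Big(\frac u{B^l}-\frac mB\Big)\,\mathbf e\Big(\frac{mB^{l-1}u}{B^{d+1}}\Big)\qquad(1\le l\le d),$$
and $\Phi_l=1$ for $d<l\le2d$. Each $\Phi_l$ is a finite combination of exponentials $\mathbf e(\lambda u)$ with $|\lambda|\le d$. The moduli of its coefficients sum to at most $c$.

Let $\Omega$ be the set of $u\in[0,B^d)$ with $\{u/B^l\}\in[\frac14,\frac34]$ for $0\le l<d$. For $u\in[0,B^d)$, write $\lfloor u\rfloor=\sum_{l=1}^dm_lB^{l-1}$ in base $B$. Then
$$\{u/B^l\}=\big(m_l+\{u/B^{l-1}\}\big)/B\qquad(1\le l\le d). \tag{11}$$
For $u\in\Omega$ and $l\le d$, it follows that $\Phi_l(u)=\mathbf e(m_lB^{l-1}u/B^{d+1})+O(d^{-2})$. Therefore
$$e^{-itk^2}\prod_{l=1}^d\Phi_l(u)=\mathbf e\big(-u\{u\}/B^{d+1}\big)+O(1/d)\qquad(u\in\Omega). \tag{12}$$
The main term has real part at least $\cos(2\pi/B)>0.9$.

Let $\Delta(x)=(1-4|x-\frac12|)_+$ and
$$\chi(u)=\Delta(u/B^d)\prod_{l=0}^{d-1}\Delta(\{u/B^l\}).$$
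This nonnegative function vanishes outside $\Omega$. Each factor is a translate of a continuous positive definite function with value $1$ at the origin, so $\|\chi\|_{\mathcal W}\le1$.

By (11), all $d+1$ factors are at least $\frac12$ when $\{u\}\in[\frac38,\frac58]$ and $3B/8\le m_l<5B/8$ for every $l$. Thus
$$\int\chi(u)\,du\ge8^{-d-1}B^d. \tag{13}$$

**Step 2: building $2d$ blocks.** For each $l$, write
$$\frac1{2d}\Phi_l(k/\Lambda)=\sum_\nu h_\nu\,\omega_\nu\,e^{-2ik\eta_\nu},$$
with $h_\nu\ge0$, $|\omega_\nu|=1$, and $\eta_\nu\in[-\pi d^{-2},\pi d^{-2}]$ nondecreasing. We can arrange that $\sum h_\nu=c/(2d)$ exactly, by adding two terms with equal masses, equal positions and opposite phases. Call this list of atoms with phases the $l$-th *block*.

Let $g_l(k)$, with entries $A_l$ and $b_l$, be the ordered product of its matrices $E(h_\nu,\omega_\nu e^{-2ik\eta_\nu})$. Expanding the exponentials gives
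$$\|A_l-1\|_{\mathcal W}\le\cosh\tfrac c{2d}-1=O(d^{-2}),$$
$$\Big\|b_l-\tfrac1{2d}\Phi_l(\cdot/\Lambda)\Big\|_{\mathcal W}\le\sinh\tfrac c{2d}-\tfrac c{2d}=O(d^{-3}). \tag{14}$$

**Step 3: one path has large amplitude.** Take $p_l=\min(l,2d-l)$ for $0\le l\le2d$, and put
$$\Pi(k)=\prod_{l=1}^{2d}U_{p_{l-1},p_l}(g_l(k)).$$
With $n_l=\max(p_{l-1},p_l)\le d$, put
$$\Gamma=(-1)^d\prod_{l=1}^{2d}\bar A_l^{\,1-n_l}A_l^{\,n_l+1}.$$
The bound on $A_l-1$ gives $\|\Gamma\|_{\mathcal W}\le(1+O(d^{-2}))^{4d^2}=O(1)$.

For $u\in\Omega$ and large $d$, (14) gives $b_l=\frac1{2d}\Phi_l(u)(1+O(d^{-2}))$ and $|b_l|\le1/d$. Lemma 7 then yields
$$\Gamma\,\Pi=S(k)\,(2d)^{-2d}\Big(\prod_{l=1}^d\Phi_l(u)+O(1/d)\Big),$$
where $S(k)$ is real and at least $4^{-d}(d!)^2$.

Since $d!\ge(d/e)^d$, (12) implies
$$\operatorname{Re}\big(e^{-itk^2}\Gamma\,\Pi\big)\ge\tfrac12(16e^2)^{-d}\qquad(u\in\Omega).$$
By (13) and the inequality $128e^2<1000$,
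$$\Big|\int e^{-itk^2}\,\Gamma(k)\Pi(k)\chi(k/\Lambda)\,dk\Big|\gtrsim K\,1000^{-d}.$$
The integrand is supported in $[0,K]$. So (N3) and (N1) give
$$N_t^r(\Pi)\gtrsim K^\delta\,1000^{-d}. \tag{15}$$

**Step 4: realizing the path near any given measure.** Let $\sigma\in\mathcal M_c$, and let $q_1\le\dots\le q_{2d}$ be its quantiles at levels $lc/(2d)$. Translate the $l$-th block by
$$y_l^*=(1-d^{-1/2})\,q_l+d^{-1/2}\,\frac l{2d+1}.$$
For large $d$, the translated blocks are disjoint, correctly ordered and contained in $(0,1)$.

Multiply all phases in block $l$ by a number $\xi_l$ of modulus one. The matrix of that block becomes $g_l^{\,\xi_l\exp(-2iky_l^*)}$. Apply Lemma 4 and (7) to these $2d$ matrices.

A path starting at $0$ is determined by its increments. So the Fourier coefficient of $1/A^\omega$ at the monomial $\prod_l\xi_l^{\,p_l-p_{l-1}}$ is $\Pi(k)e^{ik\lambda}$ for some real $\lambda$. By (8), $1/A^\omega$ depends continuously on $\xi$ in $\mathcal W$. Averaging over $\xi$ therefore shows that
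$$N_t^r(1/A^\omega)\ge N_t^r(\Pi)$$
for some choice of $\xi$.

Keep these phases, and move the atoms by less than $1/d$ to generic positions in $(0,1)$, preserving their order. Since $|1/A^\omega|\le1$, lower semicontinuity lets us do this while losing at most a factor $2$ in the last inequality.

Let $\sigma_d\in\mathcal M_c$ be the resulting positive measure, with the phases discarded. Each block has mass $c/(2d)$ and lies within $O(d^{-1/2})$ of its quantile, so $\sigma_d\to\sigma$. By Lemma 5(a), Lemma 5(b), (15) and (10),
$$t^{\gamma\delta}\,\|e^{-itH_{\sigma_d}}\|_{L^{r'}\to L^r}\gtrsim t^{\gamma\delta}K^\delta\,1000^{-d}\gtrsim d^{-6}\Big(\frac{B^{(1-\gamma)\delta}}{1000}\Big)^d\longrightarrow\infty .$$
Since $t\to0$ as $d\to\infty$, Lemma 6 applies with $s=\gamma\delta$. It gives a singular continuous $\sigma$, and $a_\sigma$ is the required continuous nondecreasing coefficient. ∎
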